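# Affine representations of finite depth planar algebras: a proof from one identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh proved that the affine ∗-representations of a finite depth subfactor planar algebra have weight at most half the depth. He also proved that the irreducible ones are locally finite and finite in number, and that their dimension series have radius of convergence at least $\delta^{-2}$. We give a one-page proof from the definitions. Finite depth rewrites any even cable of strings as a sum of diagrams that pass through a fixed number of strings. We apply this identity once to the strings running across the annulus and once to those running around it. A short supplement shows that the radius is exactly $\delta^{-2}$.

## 1. Introduction

Let $P$ be a subfactor planar algebra with modulus $\delta$ and finite depth $(l_+,l_-)$. Definitions are recalled in §2. Reversing the shading if necessary, assume that $l:=l_+\le l_-$. Put

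$$s=\lfloor l/2\rfloor,\qquad P_n=P_{n,+},\qquad d_n=\dim P_n .$$

For an affine representation $F$, write

$$F_p=F(p,+),\qquad \Phi_F^{\pm}(z)=\sum_{p\ge0}\dim F(p,\pm)\,z^p .$$

**Theorem.** *Let $F$ be a nonzero affine representation of $P$, with or without a ∗-structure.*

**(a)** *$F_s\neq0$, so $F$ has weight at most $s$. If $\dim F_s<\infty$, then $F$ is locally finite.*

**(b)** *If $F$ is irreducible, it is locally finite. Counting all weights together, there are at most $d_{4s}$ irreducible representations up to isomorphism. The same bound holds for irreducible ∗-representations up to unitary isomorphism.*

**(c)** *If $F$ is locally finite, then $\dim F_p\le\delta^{2p+2s}\dim F_s$ for all $p$. Hence both series $\Phi_F^\pm$ have radius of convergence at least $\delta^{-2}$.*

**(d)** *If $F$ is locally finite, then $\dim F_p\ge\delta^{2p-6s}\dim F_s$ for $p\ge3s$. Hence both radii equal $\delta^{-2}$.*

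Parts (a)–(c) contain the main theorems of Ghosh's paper [G2], namely Theorems 6.10 and 6.11 of the 2008 arXiv version. The statement of Theorem 6.11 says that the radius is "at most" $\delta^{-2}$, while its proof and the abstract say "at least". With (d), both readings are proved here.

### Previous results and proofs

Jones [J2] conjectured the lower bound on the radius for irreducible annular modules and verified it for Temperley–Lieb. Ghosh proved it for group planar algebras [G1], and then for all finite depth subfactor planar algebras [G2], in the affine setting of Jones and Reznikoff [JR]. I know two routes to the finite depth result.

**Ghosh's proof.** He first shows that every large box space is spanned by certain chains of $l$-boxes. He moves these chains around the annulus into normal forms, treating odd and even $l$ separately. He then applies Jones's theory of lowest weight algebras. For the growth rate, he realizes $P$ by a subfactor and uses the relation between the index and the norm of the principal graph.

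**The tube algebra.** Ocneanu's tube algebra [O] is finite-dimensional in finite depth, and its modules form the Drinfeld center [I, M]. Das, Ghosh and Gupta [DGG] identified the locally finite affine ∗-representations with that center. Ghosh and C. Jones [GJ, Proposition 3.5] showed that every full annular algebra, including the affine one, is stably isomorphic to the tube algebra. See [JY] for a recent treatment of general semisimple spherical categories.

This gives the shortest earlier derivation I know. One forms the semisimple category of projections of $P$ and locates its finitely many simple objects. One then expresses affine morphisms as sums over simple objects, transfers representations to the tube algebra, and estimates multiplicities.

### What is new

The contribution is the proof. It removes the normal forms of the first route and the decomposition into simple objects of the second. Two observations make this possible.

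1. Any factorization of a cable through $2s$ strings will do. The terms need not be orthogonal, minimal or even idempotent, so the definition of finite depth already supplies one. Expanding in a basis bounds the number of terms by $d_{p+s}$, which replaces the multiplicity estimates.
2. The weight bound then holds for all algebraic representations, including subquotients. It forces a single representation to have finite length, and every irreducible is a quotient of that one. This replaces both lowest weight theory and the equivalence with tube algebra modules.

Beyond linear algebra, the only theorem used is Jordan–Hölder. Parts (a) and (b) use neither positivity nor semisimplicity of $P$.

The ingredients have precedents. Inserting a resolution of the identity into a cable is the idea behind the tube algebra [O], and a similar principle gives finiteness of skein modules [RST, §5.3]. The inequality $d_n\le\delta^{2n}$ is the standard bound of a multiplicity by a dimension (compare [LR] and [J1, Corollary 4.3.2]), and we include its proof. Part (d) is not proved in [G2], although the exact radius can also be obtained from Perron–Frobenius theory.

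## 2. Definitions

**Planar algebras.** In a subfactor planar algebra, $P_{n,\pm}$ is a finite-dimensional $C^*$-algebra of boxes with $2n$ boundary points, and $P_{0,\pm}=\mathbb C$. A contractible loop has value $\delta>0$, and the involution is compatible with reflection. Closing all strings on the right gives a faithful positive trace $\operatorname{Tr}$, with $\operatorname{Tr}(1)=\delta^n$ on $P_n$.

Let $E\in P_{l+1}$ consist of $l-1$ vertical strings followed by a cup above a cap. The depth $l=l_+$ is the least $l\ge1$ for which $P_{l+1}=\operatorname{span}P_lEP_l$. The number $l_-$ is defined in the same way for the other shading. In particular, there is a finite sum

$$1=\sum_j x_jEy_j\qquad\text{in }P_{l+1}. \tag{1}$$

This is the only consequence of finite depth that we use.

**Rectangles.** Let $R(p,q)$ be the space $P_{p+q}$, with its boxes drawn with $2p$ strings below, $2q$ strings above, and the distinguished unshaded interval on the left. The product $ab$ stacks $a$ on top of $b$. The identity $\mathrm{id}_p\in R(p,p)=P_{2p}$ is a cable of $2p$ vertical strings.

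By isotopy, $\operatorname{Tr}(ab)=\operatorname{Tr}(ba)$. On $R(0,n)=P_n$, the trace inner product takes the form $\langle v,w\rangle=w^*v\in P_0=\mathbb C$.

For $p\le q$, let $c_{p,q}\in R(p,q)$ be $\mathrm{id}_p$ with $q-p$ cups added on the right, multiplied by $\delta^{-(q-p)/2}$. Removing loops gives

$$c_{p,q}^*\,c_{p,q}=\mathrm{id}_p. \tag{2}$$

**The affine category.** The category $\mathcal A$ has objects $(p,\pm)$ for $p\ge0$, and we abbreviate $(p,+)$ to $p$. The object $(p,\pm)$ is a circle with $2p$ marked points and a distinguished interval of shading $\pm$. The space $\mathcal A(x,y)$ is spanned by $P$-labelled tangles in an annulus with inner boundary $x$ and outer boundary $y$. Tangles are taken modulo isotopy fixing the boundary, and modulo the relations of $P$ applied inside discs. Composition nests annuli.

Fix a radial segment joining the two distinguished intervals, and call it the *seam*. In [G2] the relations are imposed in the disc obtained by cutting along the seam. This gives the same category, since any disc can be moved off the seam by an isotopy.

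Placing a rectangle in the annulus, away from the seam, gives linear maps $R(p,q)\to\mathcal A(p,q)$ that preserve products and identities.

**Representations.** An *affine representation* is a linear functor $F$ from $\mathcal A$ to complex vector spaces. We write $a\xi$ for $F(a)\xi$, also when $a$ is a rectangle. A *∗-representation* takes values in Hilbert spaces and sends reflection of annuli to the adjoint.

A representation is *locally finite* if every $F(p,\pm)$ is finite-dimensional. Its *weight* is the least $p$ for which $F(p,+)$ or $F(p,-)$ is nonzero. A nonzero representation is *irreducible* if it has no nonzero proper subrepresentation. For ∗-representations, only closed subrepresentations are considered.

**The other shading.** For $p\ge1$, rotation by one string is an isomorphism $(p,-)\cong(p,+)$. Also, a cup followed by a cap gives a composite $(0,-)\to(1,-)\to(0,-)$ equal to $\delta$ times the identity. Hence

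$$F(p,-)\cong F_p\quad(p\ge1),\qquad F(0,-)\hookrightarrow F_1. \tag{3}$$

## 3. Proof of (a), (b) and (c)

**Lemma.** *For every $p\ge0$ there are $u_i\in R(s,p)$ and $b_i\in R(p,s)$ such that*

$$\mathrm{id}_p=\sum_{i=1}^{d_{p+s}}u_ib_i. \tag{4}$$

*Proof.* We first find such a sum with any finite number of terms. For $p\le s$, use (2) with $q=s$.

For $p>s$ we have $2p\ge2s+2\ge l+1$, so we may add $2p-l-1$ vertical strings on the right of (1). The left side becomes $\mathrm{id}_p$. In each term on the right side, the horizontal line between the cup and the cap of $E$ meets only $2p-2$ strings. Thus $\mathrm{id}_p$ is a sum of terms that factor through $\mathrm{id}_{p-1}$, and induction on $p$ gives the desired sum.

Finally, expand the left factors in a basis $(u_i)$ of $R(s,p)=P_{p+s}$ and collect terms. ∎

### (a) Apply the identity across the annulus

For $\xi\in F_p$, identity (4) gives $\xi=\sum_iu_i(b_i\xi)$ with $b_i\xi\in F_s$. Therefore

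$$\dim F_p\le d_{p+s}\dim F_s. \tag{5}$$

By (3) and (5), $F_s=0$ forces $F=0$, and $\dim F_s<\infty$ forces $F$ to be locally finite. ∎

### (b) Apply the identity around the annulus

Take a labelled tangle in $\mathcal A(s,s)$. Isotope it so that its boxes miss the seam and its strings cross the seam transversally. Both ends of the seam are unshaded, so the number of crossings is even, say $2m$. A thin rectangle along the seam then contains exactly $\mathrm{id}_m$. Replace it using (4), with the seam running between $b_i$ and $u_i$:

$$\xrightarrow{\qquad 2m\qquad}\quad=\quad\sum_i\ \xrightarrow{\ 2m\ }\boxed{b_i}\xrightarrow{\ 2s\ }\boxed{u_i}\xrightarrow{\ 2m\ }$$

Each resulting tangle crosses the seam exactly $2s$ times. Cut open along the seam, it is a square with $2s$ string ends on each side, so it evaluates to a single box in $P_{4s}$. Thus the linear map $P_{4s}\to\mathcal A(s,s)$ that glues the square back into an annulus is onto, and

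$$\dim\mathcal A(s,s)\le d_{4s}. \tag{6}$$

Let $M$ be the representation $M(x)=\mathcal A(s,x)$, on which $\mathcal A$ acts by composition. By (6) and (a), it is locally finite. If $N\subsetneq N'$ are subrepresentations of $M$, then (a) applied to $N'/N$ gives $N_s\subsetneq N'_s$. Hence $M$ has a composition series of length at most $\dim M_s\le d_{4s}$.

Now let $F$ be irreducible. By (a), choose $0\ne\xi\in F_s$. The intertwiner $M\to F$, $a\mapsto a\xi$, has a nonzero, locally finite image. In the Hilbert space case this image is closed, because finite-dimensional subspaces are closed. So in either case the image is all of $F$.

Thus $F$ is locally finite. In the Hilbert space case all its subrepresentations are therefore closed, so in either case $F$ is a simple quotient of $M$. By Jordan–Hölder, there are at most $d_{4s}$ such quotients up to isomorphism.

Finally, if $T$ is an isomorphism of locally finite ∗-representations, then $T^*$ is also an intertwiner, and $T(T^*T)^{-1/2}$ is a unitary isomorphism. ∎

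### (c) Take a trace

Let $v_1,\dots,v_{d_n}$ be an orthonormal basis of $R(0,n)$. Then $e=\sum_iv_iv_i^*$ is a projection in $P_{2n}$, and $\operatorname{Tr}(v_iv_i^*)=v_i^*v_i=1$. Therefore

$$d_n=\operatorname{Tr}(e)\le\operatorname{Tr}(\mathrm{id}_n)=\delta^{2n}.$$

Substituting in (5) gives $\dim F_p\le\delta^{2p+2s}\dim F_s$. So $\Phi_F^+$ converges for $|z|<\delta^{-2}$, and by (3) so does $\Phi_F^-$. ∎

This completes the proof of Ghosh's theorems.

## 4. Supplement: proof of (d)

We reverse the two estimates used in (c).

First, let $t_i\in R(s,n+s)$ be $\mathrm{id}_s$ with the basis vector $v_i\in R(0,n)$ placed on its right. Then $t_j^*t_i$ equals $\mathrm{id}_s$ if $i=j$, and $0$ otherwise. So the map $(\xi_i)\mapsto\sum_it_i\xi_i$ embeds $F_s^{\oplus d_n}$ in $F_{n+s}$, and

$$\dim F_{n+s}\ge d_n\dim F_s. \tag{7}$$

Second, let $q\ge s$ and $c=c_{s,q}$. By (2), $f=cc^*$ is a projection in $P_{2q}$ with trace $\delta^{2s}$, and (4) can be written as

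$$\mathrm{id}_q=\sum_{i=1}^{d_{q+s}}(u_ic^*)\,f\,(c\,b_i)\qquad\text{in }P_{2q}.$$

In each matrix summand of the $C^*$-algebra $P_{2q}$, the rank of the identity is therefore at most $d_{q+s}$ times the rank of $f$. On each summand, $\operatorname{Tr}$ is a positive multiple of the matrix trace. Adding over the summands gives $\delta^{2q}\le d_{q+s}\,\delta^{2s}$. Equivalently,

$$d_n\ge\delta^{2n-4s}\qquad(n\ge2s). \tag{8}$$

For $p\ge3s$, take $n=p-s$ in (7) and (8) to get $\dim F_p\ge\delta^{2p-6s}\dim F_s$. Since $F_s\ne0$, the radius of convergence of $\Phi_F^+$ is at most $\delta^{-2}$. By (c) and (3), both radii equal $\delta^{-2}$. ∎
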